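\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\X}{\mathbb X}
\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathbf m}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\CT}{CT}

\begin{document}

\title{Cyclic spin Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a family of Laurent polynomials in $k$ sets of $N$ variables that depends on $q$ and on one parameter $t_i$ for each arrow of a cyclic quiver. We prove that these polynomials diagonalize a complete system of $q$-difference operators, are orthogonal with factorized norms, satisfy a factorized Pieri rule, and are symmetric in the label and the argument. For $k=1$ they are the Macdonald polynomials. For $k=3$ they degenerate to the inhomogeneous spin $q$-Whittaker polynomials of Borodin and Korotkikh, with two of the three sets of variables becoming the inhomogeneities.
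\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Background}
The Hall-Littlewood and $q$-Whittaker polynomials are the boundary cases $q=0$ and $t=0$ of the Macdonald polynomials \cite{Mac95}. Each of them has a \emph{spin} deformation coming from the higher spin six vertex model. The spin Hall-Littlewood functions are due to Borodin \cite{Bor14} and Borodin-Petrov \cite{BP16}. The spin $q$-Whittaker polynomials are due to Borodin-Wheeler \cite{BW17} and Mucciconi-Petrov \cite{MP20}, and their general form, with two sequences of inhomogeneities, was found by Borodin-Korotkikh \cite{BK21}.

The polynomials of \cite{BK21} now have a rich theory. Korotkikh \cite{Kor22} obtained a representation theoretic interpretation, an interpolation property and a general Cauchy identity, Mucciconi \cite{Muc25} proved orthogonality on the torus, and Gavrilova-Korotkikh \cite{GK26} proved Littlewood identities. What has been missing is the Macdonald level of this picture. Garbali-de Gier-Wheeler \cite{GdGW16} combined Macdonald polynomials with spin Hall-Littlewood functions through a matrix product. On the $q$-Whittaker side, \cite{Muc25} observes that the known difference operators see only the first and last parts of the label, and suggests looking for a $t$-deformation of the theory.

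The goal of this work is to give such a deformation. The idea is to treat the inhomogeneities as variables. We arrange $k$ alphabets in a cycle, so that the two neighbors of each alphabet serve as its inhomogeneities. The resulting polynomials satisfy analogues of all four of Macdonald's classical formulas: the constant term, norm, evaluation and symmetry identities.

\subsection*{Main results.}
Fix $k\geq1$ and $N\geq2$. We work over $\K=\mathbb Q(q,t_1,\dots,t_k)$ and set $t=t_1\cdots t_k$ and $\sigma_i=t_1\cdots t_{i-1}$. Consider $k$ alphabets $x_i=(x_{i,1},\dots,x_{i,N})$. The index $i\in\{1,\dots,k\}$ is called the \emph{color}, and color $k+1$ means color $1$. Let $\X$ be the torus of dimension $k(N-1)+1$ on which the products of the variables in all $k$ alphabets coincide, and denote this common product by $|x|$. Let $R$ be the ring of Laurent polynomials on $\X$ that are symmetric in each alphabet.

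We call the pairs $(i,a)$ \emph{sites} and list them in the order
\[
(1,1),(2,1),\dots,(k,1),\ (1,2),\dots,(k,2),\ \dots,\ (1,N),\dots,(k,N).
\]
The sites up to and including $(1,N)$ form the \emph{chain}; the corresponding variables are coordinates on $\X$. Let $\Lambda$ be the set of integer arrays $\lambda=(\lambda_{i,a})$ that weakly decrease along the chain and whose $k$ row sums have a common value $|\lambda|$. Thus $\lambda$ is determined by an arbitrary nonincreasing sequence of $k(N-1)+1$ integers. Define points $\rho,\bar\lambda\in\X$ by
\[
\rho_{i,a}=t^{N-a}/\sigma_i\quad(a<N),\qquad \rho_{i,N}=\sigma_i^{N-1},\qquad \bar\lambda_{i,a}=q^{\lambda_{i,a}}\rho_{i,a}.
\]

A \emph{selection of size $r$} is a tuple $I=(I_1,\dots,I_k)$ of $r$-element subsets of $\{1,\dots,N\}$. We also view it as a set of selected sites and as a $\{0,1\}$-valued array, and we write $|I|=r$. Let $T_I$ multiply each selected variable by $q$, and put $x_{i,J}=\prod_{a\in J}x_{i,a}$. For a color $j$ and $0\leq r\leq N$ set
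\begin{equation}\label{defD}
A_I=\prod_{i=1}^k\frac{\prod_{a\in I_{i+1},\,b\notin I_i}(1-t_ix_{i+1,a}/x_{i,b})}{\prod_{a\in I_i,\,b\notin I_i}(1-x_{i,a}/x_{i,b})},\qquad
B_{j,I}=t^{\binom r2}\frac{x_{j,I_j}}{x_{1,I_1}}A_I,\qquad
D_{j,r}=\sum_{|I|=r}B_{j,I}T_I .
\end{equation}
Finally, let
\begin{equation}\label{defDelta}
\Delta=\prod_{i=1}^k\frac{\prod_{a\neq b}(x_{i,a}/x_{i,b};q)_\infty}{\prod_{a,b}(t_ix_{i+1,a}/x_{i,b};q)_\infty},\qquad
\langle f,g\rangle=\frac{\CT(fg^*\Delta)}{\CT(\Delta)},
\end{equation}
where $\CT$ is the constant term on $\X$, and the involution $*$ inverts $q$, all $t_i$ and all $x_{i,a}$.

We construct a basis $\{P_\lambda\}_{\lambda\in\Lambda}$ of $R$, normalized by $P_\lambda(\rho)=1$, with the following properties.
\begin{itemize}
\item \emph{Difference equations} (Theorem \ref{existence}). The operators $D_{j,r}$ commute, their joint spectrum is simple, and
\[
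D_{j,r}P_\lambda=e_r(\bar\lambda_j)P_\lambda .
\]

\item \emph{Symmetry and evaluation} (Theorem \ref{symmetry}). For all $\lambda,\mu\in\Lambda$,
\[
P_\lambda(\bar\mu)=P_\mu(\bar\lambda).
\]
The leading coefficient of $P_\lambda$ is an explicit product.

\item \emph{Pieri rule} (Corollary \ref{pieri}). For every color $j$,
\[
e_r(x_j)P_\lambda=\sum_{|I|=r,\ \lambda+I\in\Lambda}B_{j,I}(\bar\lambda)\,P_{\lambda+I}.
\]

\item \emph{Orthogonality and norms} (Theorem \ref{norm}). We have $\langle P_\lambda,P_\mu\rangle=\one_{\lambda=\mu}/\Delta_\lambda$, where
\begin{equation}\label{defNorm}
\Delta_\lambda=\prod_{i=1}^k\frac{\prod_{a,b}(t_i\rho_{i+1,a}/\rho_{i,b};q)_{\lambda_{i+1,a}-\lambda_{i,b}}}{\prod_{a\neq b}(\rho_{i,a}/\rho_{i,b};q)_{\lambda_{i,a}-\lambda_{i,b}}}.
\end{equation}
The normalizing constant also factorizes (Proposition \ref{constantTerm}):
\begin{equation}\label{CTformula}
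\CT(\Delta)=\frac{N!^k}{(q;q)_\infty^{k(N-1)}\prod_{i=1}^k(t_i^N;q)_\infty\prod_{l=1}^{N-1}(1-t^l)}.
\end{equation}

\item \emph{Macdonald polynomials.} For $k=1$ the $D_{1,r}$ are the Macdonald operators, so $P_\lambda$ is the Macdonald polynomial divided by its value at $(t^{N-1},\dots,t,1)$.

\item \emph{Spin $q$-Whittaker polynomials} (Theorem \ref{limit}). Let $k=3$. We send $t_1,t_2\to0$ with $t$ fixed and, at the same time, move a label $\lambda^L$ to infinity along a wall of $\Lambda$. Then, for every partition $\kappa$ with at most $N$ parts and at every point $x=\bar\mu$,
\[
t^{\sum_r(N-r)\kappa_r}\,\frac{P_{\lambda^L+\kappa}(x)}{P_{\lambda^L}(x)}\longrightarrow\F_\kappa(x_{1,1},\dots,x_{1,N}\mid\alpha,\beta;q^{-1}),\qquad \alpha_r=\frac{x_{3,r}}{t_3},\quad \beta_r=\frac1{t_1x_{2,r}}\quad(r<N),
\]
where $\F_\kappa$ is the polynomial of \cite{BK21} and $\alpha_N=0$. The arguments obtained in this way are Zariski dense, and they determine the inhomogeneous spin $q$-Whittaker polynomials for arbitrary inhomogeneities. In the same limit the Pieri rule becomes the row operator of the higher spin six vertex model.
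\end{itemize}
We do not obtain a branching rule or a non-dual Cauchy identity for $P_\lambda$ when $k\geq2$.

\subsection*{A Newton basis.}
The usual construction of Macdonald polynomials uses triangularity with respect to monomials, and this fails for $k\geq2$. For example, when $k=N=2$ two of our polynomials are
\[
\frac{e_1(x_1)-t_1e_1(x_2)}{1-t_1^2},\qquad \frac{e_1(x_1)-t_2e_1(x_2)}{1-t_2^2},
\]
and they contain the same monomials. Our main tool is a basis of $R$ whose top components are Newton interpolation polynomials for the points $\bar\lambda$. The operators $D_{j,r}$ are triangular in this basis. The same basis, with $D_{j,r}$ substituted for $e_r(x_j)$, acts triangularly on evaluation functionals. Given these two facts, we can follow the plan of Koornwinder's proof of the symmetry for $k=1$, see \cite[Section VI.6]{Mac95}. The use of the involution $*$ is borrowed from Cherednik \cite{Che95}.

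\subsection*{Related work.}
Operators of the shape \eqref{defD} are known as dressed minuscule monopole operators, see Braverman-Finkelberg-Nakajima \cite{BFN16}. For the cyclic quiver, commuting families of this kind arise from shuffle algebras in Feigin-Tsymbaliuk \cite{FT15} and Tsymbaliuk \cite{Tsy22}, and from $L$-operators in Maruyoshi-Ota-Yagi \cite{MOY20} and Arutyunov-Hardi-Klabbers \cite{AHK26}. The last work quantizes the spin Ruijsenaars-Schneider model and leaves its spectral problem open; we have not compared its Hamiltonians with \eqref{defD} term by term. Our contribution is the eigenfunctions and their properties, and we do not use the results of these papers. The idea that a symmetry should exist was suggested by S-duality of circular quiver gauge theories \cite{Gai09}.

Earlier relatives of Jack and Macdonald polynomials in several alphabets include Knop's semisymmetric polynomials \cite{Kno01}, Shoji's functions \cite{Sho02}, and Haiman's wreath Macdonald polynomials, see \cite{OSW22}. These depend on at most two parameters and have unconstrained variables. As a function of one alphabet, $\Delta$ is the integrand of Gustafson's $SU(N)$ integral \cite{Gus94}, and it degenerates to the weight of \cite{Muc25}.

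\subsection*{Layout of the paper.}
Section \ref{prelim} introduces the Newton basis and the scalar product. In Section \ref{operators} we prove that the difference operators are triangular and compute their adjoints. In Section \ref{polys} we define $P_\lambda$ and establish its properties. Section \ref{spin} treats the spin $q$-Whittaker limit.

\subsection*{Notation.}
We write $[r]=\{1,\dots,r\}$, and $e_r$ is the elementary symmetric polynomial. The rows of an array $\lambda$ are $\lambda_1,\dots,\lambda_k$, and $I^c$ is the selection complementary to $I$. Integer sequences are compared lexicographically unless stated otherwise. For $m\geq 0$ we set $(z;q)_m=\prod_{l=0}^{m-1}(1-zq^l)$ and $(z;q)_{-m}=\prod_{l=1}^{m}(1-zq^{-l})^{-1}$.

\section{Preliminaries on the Newton basis and the scalar product}\label{prelim}

\subsection{Levels and gaps.}
For an integer array $\lambda$ with equal row sums, we call the first row $\lambda_1$ its \emph{level}. For $r<N$, the \emph{gap} $m_{i,r}(\lambda)$ is the entry at $(i,r)$ minus the entry at the next site. Let $\m(\lambda)$ be the sequence of the gaps with $i<k$, in the order of sites. Since $\sum_im_{i,r}=\lambda_{1,r}-\lambda_{1,r+1}$, the array is determined by $\lambda_1$ and $\m(\lambda)$.

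We order the elements of $\Lambda$ of a given size $|\lambda|$ by comparing first their levels and then their entries along the chain. For equal levels, $\mu>\lambda$ is equivalent to $\m(\mu)<\m(\lambda)$. Each element has finitely many predecessors. Elements of different sizes are not compared.

An element of $\Lambda$ is specified by arbitrary nonnegative gaps and the integer $\lambda_{1,N}$. Hence the products
\[
e_\lambda=|x|^{\lambda_{1,N}}\prod_{i=1}^k\prod_{r<N}e_r(x_i)^{m_{i,r}(\lambda)},\qquad\lambda\in\Lambda,
\]
form a basis of $R$, and $e_\lambda$ has degree $|\lambda|$.

Define the \emph{weight} of a monomial $\prod x_{i,a}^{\gamma_{i,a}}$ to be $(\sum_i\gamma_{i,a})_{a}\in\Z^N$. This is well defined on $\X$. Replacing each $e_r(x_i)$ in $e_\lambda$ by $x_{i,[r]}$ gives its only monomial of weight $\lambda_1$. All its other weights are smaller in the dominance order, and hence lexicographically. These top monomials are distinct for distinct $\lambda$, because $|x|$ and the $x_{i,[r]}$ with $r<N$ are coordinates on $\X$.

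For a nonincreasing $\nu\in\Z^N$, let $R_\nu$ be the finite-dimensional span of the $e_\lambda$ with $|\lambda|=\sum_a\nu_a$ and $\lambda_1\leq\nu$. By the previous paragraph, a homogeneous element of $R$ of this degree lies in $R_\nu$ if and only if all its weights are at most $\nu$.

\subsection{The Newton basis.}
For $\lambda\in\Lambda$ with gaps $m_{i,r}$, set
\begin{equation}\label{defM}
M_\lambda=|x|^{\lambda_{1,N}}\prod_{r<N}\Bigg[e_r(x_1)^{m_{k,r}}\prod_{i<k}\ \prod_{l=0}^{m_{i,r}-1}\Big(e_r(x_i)-t_i^rq^{m_{i,1}+\dots+m_{i,r-1}+l}\,e_r(x_{i+1})\Big)\Bigg].
\end{equation}
This is a combination of the $e_\mu$ with $\mu_1=\lambda_1$. Let $H_\lambda$ be its component of weight $\lambda_1$, which is obtained by replacing each $e_r(x_i)$ by $x_{i,[r]}$. By \emph{lower terms} after $M_\lambda$ we mean a combination of the $M_\mu$ with $\mu<\lambda$.

\begin{lem}\label{vanishing}
Let $\lambda\in\Lambda$, and let $\mu$ be an integer array with equal row sums such that all entries of $\m(\mu)$ are nonnegative. Then
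\[
H_\lambda(\bar\mu)=C\big(\m(\lambda),\m(\mu)\big)\prod_a\bar\mu_{1,a}^{\lambda_{1,a}},
\]
where $C(\m,\m')=0$ for $\m'<\m$, and $C(\m,\m)\neq0$.
\end{lem}
\begin{proof}
Denote the gaps of $\mu$ by $m'_{i,r}$. The quotient $H_\lambda/\prod_ax_{1,a}^{\lambda_{1,a}}$ is determined by $\m(\lambda)$ and is a function of the ratios $x_{i,[r]}/x_{i+1,[r]}$ with $i<k$, $r<N$. At $\bar\mu$ these ratios equal $t_i^rq^{m'_{i,1}+\dots+m'_{i,r}}$, which gives the factorization. The factor indexed by $(r,i,l)$ vanishes at $\bar\mu$ exactly when
\[
m_{i,1}+\dots+m_{i,r-1}+l=m'_{i,1}+\dots+m'_{i,r}.
\]
If $\m'=\m$, this never happens, as $l<m_{i,r}$. If $\m'<\m$, it happens at the first site $(i,r)$ where the sequences differ, with $l=m'_{i,r}$.
\end{proof}

\begin{prop}\label{basis}
The $M_\lambda$ lying in $R_\nu$ form a basis of $R_\nu$. Let $\lambda\in\Lambda$ have level $\nu$, let $f\in R_\nu$, and let $f^0$ be the component of $f$ of weight $\nu$. If $f^0(\bar\mu)=0$ for all $\mu>\lambda$ of level $\nu$, then
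\[
f=\frac{f^0(\bar\lambda)}{H_\lambda(\bar\lambda)}M_\lambda+\text{lower terms}.
\]
\end{prop}
\begin{proof}
By Lemma \ref{vanishing}, on each level the matrix $H_\lambda(\bar\mu)$ is triangular with nonzero diagonal. So the $M_\lambda$ of a given level are linearly independent, and they span the same space as the $e_\lambda$ of that level. Expand $f$ in this basis. If $\mu$ is the largest label of level $\nu$ with a nonzero coefficient $c$, then $f^0(\bar\mu)=cH_\mu(\bar\mu)\neq0$. Thus no label above $\lambda$ occurs, and evaluating $f^0$ at $\bar\lambda$ gives the coefficient of $M_\lambda$.
\end{proof}

\begin{prop}\label{unisolvent}
For every finite set $S\subset\Lambda$ the matrix $\big(M_\lambda(\bar\mu)\big)_{\lambda,\mu\in S}$ is nonsingular.
\end{prop}
\begin{proof}
The coordinate $\bar\mu_{i,a}$ is $t_k^{N-a}$ times a quantity free of $t_k$. Hence the terms of highest order in $t_k$ in row $\lambda$ are the $H_\lambda(\bar\mu)$, and it suffices to show that $\det H_\lambda(\bar\mu)\neq0$. Group the elements of $S$ by the value of $\m$. By Lemma \ref{vanishing} the matrix is then block triangular. Up to nonzero row factors, each diagonal block has the form $(q^{\nu\cdot\nu'})$, where $\nu,\nu'$ run over a set of distinct levels. Its determinant is nonzero, since the identity permutation contributes a strictly higher power of $q$ than any other.
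\end{proof}

In particular, an element of $R$ that vanishes at all points $\bar\mu$ is zero.

\subsection{The scalar product.}
For $|q|,|t_i|<1$, the constant term in \eqref{defDelta} is the integral against the normalized Haar measure on the compact torus $\{|x_{i,a}|=1\}\subset\X$. So $\langle f,g\rangle$ lies in the field of meromorphic functions on the unit polydisc, which contains $\K$. The form is linear in $f$, and $\langle f,cg\rangle=c^*\langle f,g\rangle$ for $c\in\K$. Elements of different degrees are orthogonal.

\begin{lem}\label{nondegenerate}
The form $\langle\cdot,\cdot\rangle$ is nondegenerate on each $R_\nu$.
\end{lem}
\begin{proof}
The determinant of the matrix $\CT(e_\lambda e_\mu^*\Delta)$ is holomorphic in the polydisc. On the compact torus $e_\mu^*$ is the complex conjugate of $e_\mu$, and at $q=t_1=\dots=t_k=0$ the weight $\Delta$ is positive almost everywhere. So the determinant is positive at the origin.
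\end{proof}

\begin{prop}\label{constantTerm}
The constant term of $\Delta$ is given by \eqref{CTformula}.
\end{prop}
\begin{proof}
For $k=1$ this is a restatement of the identity \cite[Section VI.9]{Mac95}
\[
\CT\prod_{a\neq b}\frac{(z_a/z_b;q)_\infty}{(tz_a/z_b;q)_\infty}=N!\prod_{l=1}^N\frac{(t;q)_\infty(qt^{l-1};q)_\infty}{(q;q)_\infty(t^l;q)_\infty}.
\]
For $k\geq2$ we use Gustafson's integral \cite{Gus94}. For $|u_b|,|v_b|<1$, with $U=\prod_bu_b$ and $V=\prod_bv_b$, it states that on the torus $z_1\cdots z_N=1$
\[
\CT\frac{\prod_{a\neq b}(z_a/z_b;q)_\infty}{\prod_{a,b=1}^N(u_bz_a;q)_\infty(v_b/z_a;q)_\infty}
=\frac{N!\,(UV;q)_\infty}{(q;q)_\infty^{N-1}(U;q)_\infty(V;q)_\infty\prod_{a,b}(u_av_b;q)_\infty}.
\]
Since $\Delta$ has degree zero, we may set $|x|=1$. Integrate over $z=x_2$, taking $u_b=t_1/x_{1,b}$ and $v_b=t_2x_{3,b}$, so that $U=t_1^N$ and $V=t_2^N$. The result is the weight for $k-1$ colors with parameters $(t_1t_2,t_3,\dots,t_k)$, multiplied by
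\[
\frac{N!\,(t_1^Nt_2^N;q)_\infty}{(q;q)_\infty^{N-1}(t_1^N;q)_\infty(t_2^N;q)_\infty}.
\]
The claim follows by induction on $k$.
\end{proof}

\section{Difference operators}\label{operators}

\subsection{First properties.}
Note that $D_{j,0}=1$, and that $D_{j,N}$ acts in degree $d$ as the scalar $t^{\binom N2}q^d$ for every $j$.

\begin{lem}\label{closure}
The operators $D_{j,r}$ preserve $R$ and the degree. For $\lambda\in\Lambda$ the value $B_{j,I}(\bar\lambda)$ is finite, and it is nonzero if and only if $\lambda+I\in\Lambda$.
\end{lem}
\begin{proof}
First treat all $kN$ variables as independent. If a Laurent polynomial $f$ is symmetric in each alphabet, then so is $D_{j,r}f$. Its product with the $k$ Vandermonde determinants is a Laurent polynomial that is antisymmetric in each alphabet, and hence is divisible by them. So $D_{j,r}f$ is a Laurent polynomial. All $I_i$ have the same size, so $D_{j,r}$ commutes with multiplication by $x_{i,[N]}/x_{1,[N]}$ and descends to $R$.

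For the second claim, compare powers of $t_k$. This shows that $\rho_{i,a}\neq\rho_{i,b}$ for $a\neq b$, so the denominators do not vanish at $\bar\lambda$. It also shows that $t_i\rho_{i+1,a}=\rho_{i,b}$ requires $a=b$ if $i<k$, and $a=b+1$ if $i=k$. In these cases the equality does hold, except for $i<k$ and $a=b=N$, where the ratio is $t_i^N$. So a numerator factor vanishes at $\bar\lambda$ exactly when two consecutive sites of the chain carry equal entries and only the second is selected. This is the condition $\lambda+I\notin\Lambda$.
\end{proof}

\subsection{Triangularity.}
Each binomial $1-X$ in $A_I$ involves one selected and one unselected site. If the selected site comes first, we rewrite the binomial as $-X(1-X^{-1})$. This gives
\begin{equation}\label{factorization}
B_{j,I}=B^\circ_{j,I}\prod(1-X)^{\pm1},
\end{equation}
where $B^\circ_{j,I}$ is a constant times a monomial of degree zero in the $kN$ variables, and every $X$ is now a constant times the ratio of a later variable to an earlier one.

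\begin{lem}\label{growth}
Fix a site $(c,a)$, and let $n_i$ be the number of selected sites of color $i$ that precede it. The total degree of $B^\circ_{j,I}$ in the variables preceding $(c,a)$ equals
\[
n_j-n_c-\frac12\sum_{i=1}^k(n_{i+1}-n_i)^2 .
\]
This number is at most zero. If it is zero, then $n_c\leq n_i\leq n_j$ and $|n_{i+1}-n_i|\leq1$ for all $i$.
\end{lem}
\begin{proof}
A binomial contributes only if its selected site precedes $(c,a)$ and its unselected site does not. There are $N-a+1-\one_{i<c}-r+n_i$ unselected sites of color $i$ that do not precede $(c,a)$. So the degree is
\[
n_j-n_1+\sum_i(n_{i+1}-n_i)(N-a+1-\one_{i<c}-r+n_i).
\]
The formula follows from the identities $\sum_i(n_{i+1}-n_i)=0$, $\sum_{i<c}(n_{i+1}-n_i)=n_c-n_1$ and $\sum_i(n_{i+1}-n_i)n_i=-\frac12\sum_i(n_{i+1}-n_i)^2$. The other claims follow from
\[
\frac12\sum_i(n_{i+1}-n_i)^2\geq\frac12\sum_i|n_{i+1}-n_i|\geq\max_in_i-\min_in_i\geq n_j-n_c.\qedhere
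\]
\end{proof}

\begin{prop}\label{triangular}
For all $\lambda\in\Lambda$ we have $D_{j,r}M_\lambda=e_r(\bar\lambda_j)M_\lambda+\text{lower terms}$.
\end{prop}
\begin{proof}
Let $\nu=\lambda_1$. In the denominators of \eqref{factorization} the ratios $X$ have strictly negative weight in the dominance order; expand them in geometric series. The partial sums of the weight of $B^\circ_{j,I}$ are the degrees computed in Lemma \ref{growth} at the sites $(1,a)$. Hence all weights in the expansion of $B_{j,I}$ are at most zero. Therefore $f=D_{j,r}M_\lambda$ lies in $R_\nu$, and its component of weight $\nu$ is
\[
f^0=\sum_{|I|=r}B^0_{j,I}\,T_IH_\lambda,
\]
where $B^0_{j,I}$ is the component of $B_{j,I}$ of weight zero. If $B^0_{j,I}\neq0$, it is the product of $B^\circ_{j,I}$ and the numerator binomials of weight zero, and Lemma \ref{growth} gives
\begin{equation}\label{dominance}
|I_i\cap[a]|\geq|I_1\cap[a]|\qquad\text{for all }i,a.
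\end{equation}

We evaluate $f^0$ at $\bar\mu$, where $\mu\geq\lambda$ has level $\nu$. Since $H_\lambda$ has weight $\nu$,
\[
(T_IH_\lambda)(\bar\mu)=q^{\sum_{a\in I_1}\nu_a}H_\lambda(\overline{\mu'}),\qquad \mu'_{i,a}=\mu_{i,a}+\one_{a\in I_i}-\one_{a\in I_1}.
\]
Suppose that $B^0_{j,I}(\bar\mu)\neq0$. For $i<k$ and $a\in I_{i+1}\setminus I_i$, the binomial $1-t_ix_{i+1,a}/x_{i,a}$ divides $B^0_{j,I}$, so $m_{i,a}(\mu)>0$ if $a<N$. Hence $\m(\mu')$ has nonnegative entries. If the sets $I_i$ are not all equal, then by \eqref{dominance} the first nonzero entry of $\mu'-\mu$ is positive, and it occurs at some $a<N$. Then $\m(\mu')<\m(\mu)\leq\m(\lambda)$, and the term vanishes by Lemma \ref{vanishing}.

It remains to consider $I=(J,\dots,J)$. Each pair $a<b$ with $a\in J$ and $b\notin J$ contributes $\prod_it_ix_{i+1,a}/x_{i,a}=t$ to $B^\circ_{j,I}$. The number of such pairs plus $\binom r2$ is $\sum_{a\in J}(N-a)$. So $B^0_{j,I}=\rho_{1,J}\,x_{j,J}/x_{1,J}$, and the term equals $\bar\mu_{j,J}H_\lambda(\bar\mu)$. Summing over $J$ gives $f^0(\bar\mu)=e_r(\bar\mu_j)H_\lambda(\bar\mu)$. This vanishes for $\mu>\lambda$, and Proposition \ref{basis} finishes the proof.
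\end{proof}

\subsection{Adjoint operators.}
We need two identities. For $|I|=r$,
\begin{equation}\label{twoIdentities}
A_I\Delta=T_I(A_{I^c}\Delta),\qquad B_{j,I^c}^*=t^{\binom r2-\binom N2}\,\frac{x_{j,I_j}}{x_{1,I_1}}\,A_{I^c}.
\end{equation}
For the first, apply $(z;q)_\infty=(1-z)(qz;q)_\infty$ to each factor of $T_I\Delta/\Delta$. The factors whose argument is multiplied by $q$ give $A_I$, and those whose argument is divided by $q$ give $1/T_IA_{I^c}$. For the second, apply $(1-X)^*=-X^{-1}(1-X)$ to each binomial. The signs and the variables cancel around the cycle, leaving $A_{I^c}^*=t^{-r(N-r)}A_{I^c}$. Then use $x_{i,I_i}x_{i,I_i^c}=|x|$ and $\binom N2=\binom r2+\binom{N-r}2+r(N-r)$.

\begin{prop}\label{adjoint}
Let $D'_{j,r}=D_{j,N-r}D_{j,N}^{-1}$. Then $\langle D_{j,r}f,g\rangle=\langle f,D'_{j,r}g\rangle$ for all $f,g\in R$. Moreover, $D'_{j,r}M_\lambda=e_r(\bar\lambda_j)^*M_\lambda+\text{lower terms}$.
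\end{prop}
\begin{proof}
The ratio $x_{j,I_j}/x_{1,I_1}$ is $T_I$-invariant, and $*$ commutes with $T_I$. So \eqref{twoIdentities} gives
\[
(B_{j,I}T_If)\,g^*\Delta=T_I\Phi,\qquad\text{where}\quad\Phi=f\cdot\Big(t^{-\binom N2}B_{j,I^c}T_I^{-1}g\Big)^*\Delta .
\]
We claim that $\CT(T_I\Phi)=\CT(\Phi)$. Start from the compact torus and multiply the selected variables by $c$, where $|q|\leq|c|\leq1$. The poles of $A_{I^c}$ are cancelled by the numerator of $\Delta$. The only factors in the denominator of $\Delta$ that can vanish are $1-t_ix_{i+1,a}/x_{i,b}$ with $a\notin I_{i+1}$ and $b\in I_i$, and they are cancelled by the numerator of $A_{I^c}$. Thus the integral of $\Phi$ over the shifted torus is holomorphic in $c$. It is invariant under rotations of $c$, so it is constant.

Summing over $I$ proves the first statement. The second follows from Proposition \ref{triangular}, because $e_{N-r}(\bar\lambda_j)/e_N(\bar\lambda_j)=e_r(\bar\lambda_j)^*$.
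\end{proof}

\section{Cyclic spin Macdonald polynomials}\label{polys}

\subsection{Construction.}

\begin{theo}\label{existence}
For each $\lambda\in\Lambda$ there is a unique element $\widehat P_\lambda=M_\lambda+\text{lower terms}$ such that
\[
D_{j,r}\widehat P_\lambda=e_r(\bar\lambda_j)\widehat P_\lambda\qquad\text{for all }j,r.
\]
These elements form a basis of $R$, and $\langle\widehat P_\lambda,\widehat P_\mu\rangle=0$ for $\lambda\neq\mu$. The operators $D_{j,r}$ commute and have simple joint spectrum on $R$.
\end{theo}
\begin{proof}
The sum $e_1(\bar\lambda_j)=\sum_aq^{\lambda_{j,a}}\rho_{j,a}$ determines the row $\lambda_j$, since the $\rho_{j,a}$ are distinct monomials in $t_1,\dots,t_k$. So different labels have different joint eigenvalues, which gives uniqueness.

Fix $\nu$, and choose $c_j\in\mathbb Q$ so that the values $\sum_jc_je_1(\bar\lambda_j)$ are distinct for the labels occurring in $R_\nu$. The operators $D=\sum_jc_jD_{j,1}$ and $D'=\sum_jc_jD'_{j,1}$ are triangular on $R_\nu$ with simple spectra. Let $\widehat P_\lambda$ and $\widehat P'_\lambda$ be their eigenvectors of the form $M_\lambda+\text{lower terms}$. Proposition \ref{adjoint} gives $\langle\widehat P_\lambda,\widehat P'_\mu\rangle=0$ for $\lambda\neq\mu$, and then Lemma \ref{nondegenerate} gives $\langle\widehat P_\mu,\widehat P'_\mu\rangle\neq0$.

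The coefficient of $\widehat P_\mu$ in $D_{j,r}\widehat P_\lambda$ vanishes unless $\mu\leq\lambda$. It also equals $\langle\widehat P_\lambda,D'_{j,r}\widehat P'_\mu\rangle/\langle\widehat P_\mu,\widehat P'_\mu\rangle$, which vanishes unless $\lambda\leq\mu$. Hence $\widehat P_\lambda$ is an eigenvector of every $D_{j,r}$, with the eigenvalue given by Proposition \ref{triangular}. It is then an eigenvector of $D'$ as well, so $\widehat P'_\lambda=\widehat P_\lambda$, and orthogonality follows.
\end{proof}

Since the operators commute and $D_{j,N}$ does not depend on $j$, the assignment $e_r(x_j)\mapsto D_{j,r}$ extends to an algebra homomorphism $f\mapsto f(D)$ on $R$. We have $f(D)\widehat P_\lambda=f(\bar\lambda)\widehat P_\lambda$.

\subsection{Symmetry and evaluation.}
Let $\delta_\mu$ be the functional $g\mapsto g(\bar\mu)$ on $R$, so that $\delta_0$ is evaluation at $\rho$. By Lemma \ref{closure},
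\begin{equation}\label{deltaAction}
\delta_\mu\circ D_{j,r}=\sum_{|I|=r,\ \mu+I\in\Lambda}B_{j,I}(\bar\mu)\,\delta_{\mu+I}.
\end{equation}

We define constants $c_\lambda$ by induction on the sum of the gaps. If all gaps vanish, then all entries of $\lambda$ equal some $l$, and we set $c_\lambda=t^{l\binom N2}$. Otherwise let $(i,r)$ be the last site with a nonzero gap. Let $J$ be the selection with $J_1=\dots=J_i=[r]$ and $J_{i+1}=\dots=J_k=[r-1]\cup\{N\}$. On the chain it selects exactly the sites up to $(i,r)$. So $\pi=\lambda-J$ lies in $\Lambda$, and it has the same gaps as $\lambda$ except that $m_{i,r}$ is lowered by one. Set
\begin{equation}\label{defc}
c_\lambda=c_\pi\cdot\begin{cases}B_{1,J}(\bar\pi),&i=k,\\ B_{i,J}(\bar\pi)\,(1-\bar\pi_{i+1,N}/\bar\pi_{i+1,r}),&i<k.\end{cases}
\end{equation}
By Lemma \ref{closure}, $c_\lambda$ is a nonzero ratio of products of monomials and binomials.

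\begin{prop}\label{dualTriangular}
The functional $\delta_0\circ M_\lambda(D)$ equals $c_\lambda\delta_\lambda$ plus a combination of the $\delta_\mu$ with $\mu<\lambda$.
\end{prop}
\begin{proof}
If all gaps vanish, then $M_\lambda=|x|^l$ and the claim is clear. Otherwise take $i,r,J,\pi$ as above. All gaps after $(i,r)$ vanish, so \eqref{defM} gives $M_\lambda=M_\pi\,\ell$, where
\[
\ell=e_r(x_1)\quad\text{if }i=k,\qquad\qquad \ell=e_r(x_i)-\frac{\bar\pi_{i,[r]}}{\bar\pi_{i+1,[r]}}\,e_r(x_{i+1})\quad\text{if }i<k.
\]
By induction and \eqref{deltaAction}, $\delta_0\circ M_\lambda(D)$ is a combination of the $\delta_{\mu+I}$ with $\mu\leq\pi$, $|I|=r$ and $\mu+I\in\Lambda$. We find all terms with $\mu+I\geq\lambda$.

Comparing levels gives $\mu_1=\pi_1$ and $I_1=[r]$. On the chain, all entries of $\pi$ after $(i,r)$ equal $\pi_{1,N}=\mu_{1,N}$, which is the smallest value an entry of $\mu$ on the chain can take. So if $\mu<\pi$, the two arrays first differ at a site no later than $(i,r)$. Since $\lambda=\pi+1$ at all those sites, this would give $\mu+I<\lambda$. Hence $\mu=\pi$, and $I$ selects all sites up to $(i,r)$. If $i=k$, this forces $I=J$, and we are done.

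Let $i<k$. The coefficient of $\delta_{\pi+I}$ in $\delta_\pi\circ\ell(D)$ is
\[
B_{i,I}(\bar\pi)\big(1-\bar\pi_{i+1,I_{i+1}}/\bar\pi_{i+1,[r]}\big).
\]
If $r\in I_{i+1}$, then $I_{i+1}=[r]$ and the coefficient vanishes. If $r\notin I_{i+1}$, then $\pi+I\in\Lambda$ implies that no later site of the chain is selected. So $I=J$, and the coefficient is the factor in \eqref{defc}.
\end{proof}

\begin{theo}\label{symmetry}
We have $\widehat P_\lambda(\rho)=c_\lambda$. The polynomials $P_\lambda=\widehat P_\lambda/c_\lambda$ satisfy $P_\lambda(\bar\mu)=P_\mu(\bar\lambda)$ for all $\lambda,\mu\in\Lambda$.
\end{theo}
\begin{proof}
Inverting the triangular system of Proposition \ref{dualTriangular}, we find $F_\mu=c_\mu^{-1}M_\mu+\text{lower terms}$ with $\delta_\mu=\delta_0\circ F_\mu(D)$. Hence $\widehat P_\lambda(\bar\mu)=F_\mu(\bar\lambda)\widehat P_\lambda(\rho)$ for all $\lambda,\mu$. By Proposition \ref{unisolvent} it follows that $\widehat P_\lambda(\rho)\neq0$. For now define $P_\lambda=\widehat P_\lambda/\widehat P_\lambda(\rho)$, so that
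\begin{equation}\label{PF}
P_\lambda(\bar\mu)=F_\mu(\bar\lambda)\qquad\text{for all }\lambda,\mu\in\Lambda .
\end{equation}
We show that $F_\mu=P_\mu$ by induction along the order. For $\lambda<\mu$, the inductive hypothesis and \eqref{PF} give
\[
F_\mu(\bar\lambda)=P_\lambda(\bar\mu)=F_\lambda(\bar\mu)=P_\mu(\bar\lambda).
\]
For $\lambda=\mu$ the equality $F_\mu(\bar\mu)=P_\mu(\bar\mu)$ is \eqref{PF} itself. Thus $F_\mu-P_\mu$ is a combination of the $M_\lambda$ with $\lambda\leq\mu$ that vanishes at all $\bar\lambda$ with $\lambda\leq\mu$. By Proposition \ref{unisolvent} it is zero. Now \eqref{PF} is the symmetry, and comparing the coefficients of $M_\mu$ gives $\widehat P_\mu(\rho)=c_\mu$.
\end{proof}

We call the $P_\lambda$ \emph{cyclic spin Macdonald polynomials}.

\subsection{Pieri rule and norms.}

\begin{cor}[Pieri rule]\label{pieri}
For all $\lambda\in\Lambda$ and all $j,r$,
\[
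e_r(x_j)P_\lambda=\sum_{|I|=r,\ \lambda+I\in\Lambda}B_{j,I}(\bar\lambda)\,P_{\lambda+I}.
\]
\end{cor}
\begin{proof}
Evaluate $D_{j,r}P_\mu=e_r(\bar\mu_j)P_\mu$ at $\bar\lambda$ and apply Theorem \ref{symmetry} to every term. This proves the identity at $x=\bar\mu$ for all $\mu\in\Lambda$, which is enough by Proposition \ref{unisolvent}.
\end{proof}

\begin{theo}\label{norm}
We have $\langle P_\lambda,P_\mu\rangle=\one_{\lambda=\mu}/\Delta_\lambda$, with $\Delta_\lambda$ given by \eqref{defNorm}.
\end{theo}
\begin{proof}
Only the case $\lambda=\mu$ remains. Suppose that $\lambda$ and $\pi=\lambda+I$ lie in $\Lambda$, with $|I|=r$. Since $e_r(x_1)=(|x|^{-1}e_{N-r}(x_1))^*$, we have
\[
\langle e_r(x_1)P_\lambda,P_\pi\rangle=\langle P_\lambda,|x|^{-1}e_{N-r}(x_1)P_\pi\rangle .
\]
Expand both sides by Corollary \ref{pieri}, whose case $r=N$ gives $|x|^{-1}P_{\pi+I^c}=t^{-\binom N2}P_\lambda$. Orthogonality and the second identity in \eqref{twoIdentities} yield
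\[
A_I(\bar\lambda)\langle P_\pi,P_\pi\rangle=A_{I^c}(\bar\pi)\langle P_\lambda,P_\lambda\rangle .
\]

On the other hand, $\Delta_\lambda$ is the value at $x=\rho$ of the rational function $\Delta(q^\lambda x)/\Delta(x)$. It is finite and nonzero: by the proof of Lemma \ref{closure}, the only symbols in \eqref{defNorm} with argument $1$ come from consecutive sites of the chain, and their indices are nonpositive. The first identity in \eqref{twoIdentities} now gives $A_I(\bar\lambda)\Delta_\lambda=A_{I^c}(\bar\pi)\Delta_\pi$.

As $A_I(\bar\lambda)\neq0$, the product $\Delta_\lambda\langle P_\lambda,P_\lambda\rangle$ takes the same value at $\lambda$ and $\pi$. The steps used in \eqref{defc}, together with steps of size $N$, connect every element of $\Lambda$ to $0$, where this product equals $1$.
\end{proof}

\section{The spin $q$-Whittaker limit}\label{spin}

\subsection{Inhomogeneous spin $q$-Whittaker polynomials.}
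In this section $\kappa$ and $\pi$ denote partitions, and we call the base of the spin $q$-Whittaker polynomials $p$. For sequences $\alpha=(\alpha_1,\alpha_2,\dots)$ and $\beta=(\beta_1,\beta_2,\dots)$, these polynomials are defined by the branching rule
\begin{multline*}
\F_\kappa(v_1,\dots,v_N\mid\alpha,\beta;p)=\sum_{\pi}\F_\pi\big(v_2,\dots,v_N\mid(\alpha_2,\alpha_3,\dots),\beta;p\big)\\
\times\prod_{r\geq1}v_1^{\kappa_r-\pi_r}\,\frac{(\alpha_r/v_1;p)_{\kappa_r-\pi_r}(\beta_rv_1;p)_{\pi_r-\kappa_{r+1}}(p;p)_{\kappa_r-\kappa_{r+1}}}{(p;p)_{\kappa_r-\pi_r}(p;p)_{\pi_r-\kappa_{r+1}}(\alpha_r\beta_r;p)_{\kappa_r-\kappa_{r+1}}}.
\end{multline*}
The sum is over $\kappa_1\geq\pi_1\geq\kappa_2\geq\pi_2\geq\cdots$, and with no variables $\F_\kappa=\one_{\kappa=\varnothing}$. For $\alpha_r=s_r\xi_r$ and $\beta_r=s_r/\xi_r$, this is the polynomial of \cite{BK21} multiplied by $\prod_r(-\xi_{r-1})^{\kappa_r}$, which is the normalization of \cite{Muc25}.

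From now on $\kappa$ has at most $N$ parts and $\alpha_N=0$. No generality is lost: by the stability property in \cite[Section 5.4]{BK21}, setting $v_N=0$ then gives the polynomials in $N-1$ variables with arbitrary inhomogeneities.

In this normalization the Pieri rule of \cite[Section 5.4]{BK21}, with a single variable $u_1=-u$ and with denominators cleared, reads
\begin{equation}\label{spinPieri}
\prod_{r=1}^N(1+uv_r)\,\F_\kappa=\sum_{\eta\in\{0,1\}^N}u^{\eta_1}\prod_{r=1}^{N-1}w_r(\eta_r,\eta_{r+1})\,\F_{\kappa+\eta}.
\end{equation}
Here, with $g_r=p^{\kappa_r-\kappa_{r+1}}$, the higher spin six vertex weights are
\begin{equation}\label{vertexWeights}
w_r(0,0)=1+u\alpha_rg_r,\quad w_r(0,1)=u(1-g_r),\quad w_r(1,0)=1-\alpha_r\beta_rg_r,\quad w_r(1,1)=u+\beta_rg_r .
\end{equation}
The terms in which $\kappa+\eta$ is not a partition have coefficient zero.

\begin{lem}\label{uniqueness}
Fix complex $v,\alpha,\beta,p$ for which the denominators in the branching rule do not vanish. If numbers $\phi_\kappa$ satisfy \eqref{spinPieri} in place of $\F_\kappa$, for all $u$ and $\kappa$, then $\phi_\kappa=\F_\kappa(v\mid\alpha,\beta;p)\,\phi_\varnothing$.
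\end{lem}
\begin{proof}
Iterating the recurrence $m$ times from $\kappa=\varnothing$ gives
\[
\prod_{l=1}^m\prod_{r=1}^N(1+u_lv_r)\,\phi_\varnothing=\sum_{\kappa_1\leq m}W_\kappa(u_1,\dots,u_m)\,\phi_\kappa,
\]
where the polynomials $W_\kappa$ depend on neither $v$ nor $\phi$. The same identity holds for $\F_\kappa$ with $v$ indeterminate. By the dual Cauchy identity for Schur polynomials, the double product equals $\sum_{\kappa_1\leq m}s_\kappa(v)s_{\kappa'}(u)$. So its rank as a tensor in $u$ and $v$ equals the number of terms on the right, and the $W_\kappa$ must be linearly independent. Comparing the two expansions proves the claim.
\end{proof}

\subsection{The limit.}
Let $k=3$. Fix algebraically independent complex numbers $q,\tau_1,\tau_2,\tau_3$ with $|q|>1$. For an integer $L\geq0$ put
\[
\varepsilon=q^{-L},\qquad t_1=\tau_1\varepsilon,\qquad t_2=\tau_2\varepsilon,\qquad t_3=\tau_3\varepsilon^{-2}.
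\]
Then $q,t_1,t_2,t_3$ are algebraically independent, so all $P_\lambda$ are defined, and $t$ does not depend on $L$. Let $\lambda^L\in\Lambda$ have the entries $\lambda^L_{i,a}=-L(2a+i-3)$ on the chain. We write $\lambda^L+\kappa\in\Lambda$ for the result of adding $\kappa$ to each of its three rows.

\begin{theo}\label{limit}
Let $\mu\in\Lambda$, and define numbers independent of $L$ by
\[
v_r=\bar\mu_{1,r}\quad(r\leq N),\qquad \alpha_r=\frac{\bar\mu_{3,r}}{t_3},\quad\beta_r=\frac1{t_1\bar\mu_{2,r}}\quad(r<N),\qquad\alpha_N=0.
\]
Then $P_{\lambda^L}(\bar\mu)\neq0$ for large $L$, and for every partition $\kappa$ with at most $N$ parts
\[
\lim_{L\to\infty}t^{\sum_r(N-r)\kappa_r}\,\frac{P_{\lambda^L+\kappa}(\bar\mu)}{P_{\lambda^L}(\bar\mu)}=\F_\kappa(v_1,\dots,v_N\mid\alpha,\beta;q^{-1}).
\]
\end{theo}

Explicitly, $v_r=t^{N-r}q^{\mu_{1,r}}$, $\beta_r^{-1}=t^{N-r}q^{\mu_{2,r}}$ and $\alpha_r=t^{N-r-1}q^{\mu_{3,r}}$. The exponents of $q$ form an arbitrary nonincreasing sequence, so these points are Zariski dense in $\mathbb C^{3N-2}$. The denominators of $\F_\kappa$ do not vanish there, because for $r\leq s<N$ the product $\alpha_s\beta_r$ contains a negative power of $t$.

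\begin{proof}
\emph{Step 1: reduction to a leading coefficient.} Treat $\varepsilon$ as an indeterminate and substitute $x_{i,a}=\varepsilon^{2a-2}z_{i,a}$ with $z\in\X$. The coefficients of $P_\mu$ are rational in $\varepsilon$, so
\[
P_\mu=\varepsilon^d\big(G(z)+O(\varepsilon)\big)
\]
for an integer $d$ and a nonzero Laurent polynomial $G$ on $\X$. Let $z^\kappa\in\X$ have the coordinates $q^{\kappa_a}\rho_{i,a}|_{\varepsilon=1}$. Comparing coordinates on the chain shows that $x=\overline{\lambda^L+\kappa}$ corresponds to $z=z^\kappa$. By Theorem \ref{symmetry},
\[
P_{\lambda^L+\kappa}(\bar\mu)=\varepsilon^d\big(G(z^\kappa)+O(\varepsilon)\big).
\]
In view of Lemma \ref{uniqueness}, it suffices to show that the numbers $\phi_\kappa=t^{\sum_r(N-r)\kappa_r}G(z^\kappa)$ satisfy \eqref{spinPieri} with $p=q^{-1}$, and that $\phi_\varnothing\neq0$. We do this by letting $\varepsilon\to0$ in the equations
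\begin{equation}\label{generating}
\sum_{r=0}^N(u\sigma_j)^rD_{j,r}P_\mu=\prod_{a=1}^N(1+u\sigma_j\bar\mu_{j,a})\,P_\mu,\qquad j=1,2,3.
\end{equation}

\emph{Step 2: the limit of the coefficients.} Put $y_{i,a}=\sigma_ix_{i,a}$. The numerator binomials of $A_I$ become $1-y_{i+1,a}/y_{i,b}$ for $i=1,2$, and $1-ty_{1,a}/y_{3,b}$ for $i=3$. So $\sigma_j^rB_{j,I}$ is a function of $y$ and $t$ only. The variable $y_{i,a}$ has order $\varepsilon^{2a+i-3}$. Thus the order in $\varepsilon$ goes up by one on passing to a site of color $2$ or $3$, while the ratio
\[
g_a=ty_{1,a+1}/y_{3,a}
\]
does not depend on $\varepsilon$. At $z^\kappa$ this ratio equals $p^{\kappa_a-\kappa_{a+1}}$.

All binomials in \eqref{factorization} therefore tend to $1$, except for $1-g_a$, which is present when $(1,a+1)$ is selected and $(3,a)$ is not. The exponent of $\varepsilon^{-1}$ in $\sigma_j^rB^\circ_{j,I}$ is the sum of the degrees from Lemma \ref{growth} over all sites of colors $2$ and $3$. So the limit is finite, and it is nonzero exactly when all these degrees vanish. Any two of the three colors are adjacent, so at a site of color $c$ the degree vanishes if and only if
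\begin{equation}\label{admissible}
n_1=n_2=n_3,\qquad\text{or}\qquad n_j=n_c+1\ \text{ and }\ n_c\leq n_i\leq n_j\ \text{ for all }i.
\end{equation}

The monomial $\sigma_j^rB^\circ_{j,I}$ is a product over the sites. With $y=y_{i,a}$, and with $n_1,n_2,n_3$ counted before $(i,a)$, this site contributes
\begin{equation}\label{local}
\begin{cases}
y^{n_i-n_{i+1}}&\text{if it is not selected},\\
(-y)^{n_{i-1}-n_i-1}\,y^{\one_{i=j}}&\text{if it is selected and }i=2,3,\\
t^{N-a}(-ty)^{n_3-n_1}\,y^{\one_{j=1}-1}&\text{if it is selected and }i=1.
\end{cases}
\end{equation}
Indeed, an unselected site is preceded by $n_i$ selected sites of color $i$ and by $n_{i+1}$ of color $i+1$. A selected site is followed by $N-a-r+n_i+1$ unselected sites of color $i$ and by $N-a-r+n_{i-1}+\one_{i=1}$ of color $i-1$, where color $0$ means color $3$. We attach all signs and powers of $t$ to the selected sites, and we distribute $t^{\binom r2}$ by giving $t^{r-1-n_1}$ to each selected site of color $1$.

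\emph{Step 3: the equations with $j=2,3$.} Let $T_{i,a}$ be the $q$-shift of $z_{i,a}$, and for $a<N$ put
\[
U_a=t^{N-a}\,T_{2,a}T_{3,a}T_{1,a+1},\qquad V_a=t^{N-a}\,T_{3,a}T_{1,a+1}T_{2,a+1}.
\]
For $j=2$ or $3$, condition \eqref{admissible} requires $n_1=n_2=n_3$ before every site of color $j$. The three counts also agree at the beginning and at the end of the list of sites. So $I$ is a union of triples of consecutive sites starting with color $j$, and every such union satisfies \eqref{admissible}. By \eqref{local}, the triple starting at $(j,a)$ contributes $t^{N-a}$, and the unselected sites contribute $1$. Since $\sigma_j\bar\mu_{j,N}\to0$, the equations \eqref{generating} become
\[
\prod_{a<N}(1+uU_a)\,G=\prod_{a<N}(1+u\beta_a^{-1})\,G,\qquad\prod_{a<N}(1+uV_a)\,G=\prod_{a<N}(1+ut\alpha_a)\,G .
\]
On each monomial of $G$, the operators $U_a$ and $V_a$ act by elements of $t^{N-a}q^{\Z}$. These sets are disjoint for distinct $a$, and $t^{N-a}q^{\Z}$ contains $\beta_a^{-1}$ and $t\alpha_a$. Therefore
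\begin{equation}\label{frozen}
U_aG=\beta_a^{-1}G,\qquad V_aG=t\alpha_aG .
\end{equation}

\emph{Step 4: the equation with $j=1$.} We record $(n_1,n_2,n_3)$ up to a common shift. By \eqref{admissible}, before the site $(2,a)$ this triple is $(0,0,0)$, $(1,0,1)$ or $(1,0,0)$. After that site it is $(0,0,0)$, $(1,0,0)$ or $(1,1,0)$. Let $\eta_a\in\{0,1\}$ be the value of $n_1-n_3$ at $(2,a)$. If $\eta_a=0$, the triple after the site is $(0,0,0)$. If $\eta_a=1$, the triple before the site is $(1,0,0)$. In all cases the site $(2,a)$ contributes $1$ to \eqref{local}.

Let \emph{column} $a$ consist of the sites $(3,a)$ and $(1,a+1)$, together with $(2,a)$ if $\eta_a=1$ and with $(2,a+1)$ if $\eta_{a+1}=0$. Once $\eta$ is fixed, the choices in different columns are independent. For $1\leq a<N$ they are listed below, with $\theta=t^{N-a-1}$. The contributions come from \eqref{local}, the binomial $1-g_a$, and a factor $u$ for each selected site of color $1$.
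\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|c|c}
(\eta_a,\eta_{a+1})&\text{selected sites}&\text{contribution}&\text{extra shift}\\ \hline
(0,0)&\text{none}&1&1\\
(0,0)&(3,a),\ (1,a+1),\ (2,a+1)&u\theta g_a&t^{a-N}V_a\\ \hline
(0,1)&(1,a+1)&u\theta(1-g_a)&1\\ \hline
(1,0)&(2,a),\ (3,a)&1&1\\
(1,0)&(3,a),\ (2,a+1)&-g_a/t&V_aU_a^{-1}\\ \hline
(1,1)&(2,a),\ (3,a),\ (1,a+1)&u\theta&1\\
(1,1)&\text{none}&g_a/t&t^{N-a}U_a^{-1}
\end{array}
\]
The extra shift is the shift of the selected sites divided by $(T_{2,a}T_{3,a})^{\eta_a}T_{1,a+1}^{\eta_{a+1}}$. At the left end, $(1,1)$ is selected exactly when $\eta_1=1$, and then it contributes $ut^{N-1}$. At the right end, the remaining sites contribute $1$ and give the shift $(T_{2,N}T_{3,N})^{\eta_N}$.

Thus $T_I$ is the product of $\prod_a(T_{1,a}T_{2,a}T_{3,a})^{\eta_a}$ and the extra shifts. By \eqref{frozen} the extra shifts act on $G$ as scalars. After this substitution, the entries of the table for a given pair $(\eta_a,\eta_{a+1})$ add up to $\theta^{\eta_{a+1}}w_a(\eta_a,\eta_{a+1})$, with $w_a$ as in \eqref{vertexWeights}. So the limit of \eqref{generating} is
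\[
\prod_{r=1}^N(1+uv_r)\,G=\sum_{\eta\in\{0,1\}^N}u^{\eta_1}\prod_{a<N}w_a(\eta_a,\eta_{a+1})\prod_{a=1}^N\big(t^{N-a}T_{1,a}T_{2,a}T_{3,a}\big)^{\eta_a}G .
\]
At $z=z^\kappa$ this is the recurrence \eqref{spinPieri} for $\phi_\kappa$.

\emph{Step 5: nonvanishing.} Suppose that $\phi_\varnothing=0$. By Lemma \ref{uniqueness}, $G$ vanishes at all $z^\kappa$. By \eqref{frozen}, it also vanishes at all their translates by the shifts occurring in $U_a$ and $V_a$. The indicator arrays of the $3N-2$ triples of consecutive sites are linearly independent. So $G$ vanishes at $q^\gamma z^\varnothing$ for all $\gamma$ in a monoid of rank $3N-2=\dim\X$. Since $|q|>1$, distinct monomials on $\X$ give distinct characters of this monoid, and these are linearly independent. Hence $G=0$, a contradiction.
\end{proof}

\begin{rem}
By Corollary \ref{pieri}, multiplication by $\prod_a(1+ux_{1,a})$ has the matrix entries $u^{|I|}B_{1,I}(\bar\lambda)$ in the basis $P_\lambda$. Step 4 shows that near $\lambda^L$, up to a diagonal conjugation, this matrix converges to the row operator with weights \eqref{vertexWeights}, in which the inhomogeneities are the commuting shifts $V_a/t$ and $U_a^{-1}$. This row operator generates the stable spin Hall-Littlewood functions of \cite{BK21}, so they also arise in the limit, as iterated Pieri coefficients.
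\end{rem}

\begin{thebibliography}{GdGW16}

\bibitem[AHK26]{AHK26} G.~Arutyunov, L.~Hardi, R.~Klabbers, \emph{Quantum trigonometric spin Ruijsenaars-Schneider models from $K$-theoretic Coulomb branches}, arXiv:2607.28043.

\bibitem[Bor14]{Bor14} A.~Borodin, \emph{On a family of symmetric rational functions}, Adv. Math. 306 (2017).

\bibitem[BK21]{BK21} A.~Borodin, S.~Korotkikh, \emph{Inhomogeneous spin $q$-Whittaker polynomials}, arXiv:2104.01415.

\bibitem[BP16]{BP16} A.~Borodin, L.~Petrov, \emph{Higher spin six vertex model and symmetric rational functions}, Selecta Math. 24 (2018).

\bibitem[BW17]{BW17} A.~Borodin, M.~Wheeler, \emph{Spin $q$-Whittaker polynomials}, arXiv:1701.06292.

\bibitem[BFN16]{BFN16} A.~Braverman, M.~Finkelberg, H.~Nakajima, \emph{Coulomb branches of $3d$ $\mathcal N=4$ quiver gauge theories and slices in the affine Grassmannian}, Adv. Theor. Math. Phys. 23 (2019).

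\bibitem[Che95]{Che95} I.~Cherednik, \emph{Nonsymmetric Macdonald polynomials}, Int. Math. Res. Not. (1995).

\bibitem[FT15]{FT15} B.~Feigin, A.~Tsymbaliuk, \emph{Bethe subalgebras of $U_q(\widehat{\mathfrak{gl}}_n)$ via shuffle algebras}, arXiv:1504.01696.

\bibitem[Gai09]{Gai09} D.~Gaiotto, \emph{$N=2$ dualities}, arXiv:0904.2715.

\bibitem[GdGW16]{GdGW16} A.~Garbali, J.~de Gier, M.~Wheeler, \emph{A new generalisation of Macdonald polynomials}, Comm. Math. Phys. 352 (2017).

\bibitem[GK26]{GK26} S.~Gavrilova, S.~Korotkikh, \emph{Reflection equations and Littlewood identities for spin Hall-Littlewood and $q$-Whittaker functions}, arXiv:2610.36644.

\bibitem[Gus94]{Gus94} R.~A.~Gustafson, \emph{Some $q$-beta and Mellin-Barnes integrals on compact Lie groups and Lie algebras}, Trans. Amer. Math. Soc. 341 (1994), 69--119.

\bibitem[Kno01]{Kno01} F.~Knop, \emph{Semisymmetric polynomials and the invariant theory of matrix vector pairs}, Represent. Theory 5 (2001).

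\bibitem[Kor22]{Kor22} S.~Korotkikh, \emph{Representation theoretic interpretation and interpolation properties of inhomogeneous spin $q$-Whittaker polynomials}, arXiv:2204.06166.

\bibitem[Mac95]{Mac95} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[MOY20]{MOY20} K.~Maruyoshi, T.~Ota, J.~Yagi, \emph{Wilson-'t Hooft lines as transfer matrices}, arXiv:2009.12391.

\bibitem[Muc25]{Muc25} M.~Mucciconi, \emph{Orthogonality of spin $q$-Whittaker polynomials}, arXiv:2502.00478.

\bibitem[MP20]{MP20} M.~Mucciconi, L.~Petrov, \emph{Spin $q$-Whittaker polynomials and deformed quantum Toda}, arXiv:2003.14260.

\bibitem[OSW22]{OSW22} D.~Orr, M.~Shimozono, J.~J.~Wen, \emph{Wreath Macdonald operators}, arXiv:2211.03851.

\bibitem[Sho02]{Sho02} T.~Shoji, \emph{Macdonald functions associated to complex reflection groups}, arXiv:math/0208061.

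\bibitem[Tsy22]{Tsy22} A.~Tsymbaliuk, \emph{Difference operators via GKLO-type homomorphisms: shuffle approach and application to quantum $Q$-systems}, arXiv:2207.02804.

\end{thebibliography}

\end{document}
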